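# Measurement Reduction for the Variational Quantum Eigensolver with Linearly Many Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary partitioning lowers the sampling cost of the variational quantum eigensolver by rotating a set of Hamiltonian terms into one measurable operator. A general two-body Hamiltonian on $N$ spin orbitals needs $\Theta(N^3)$ such sets, or $\Theta(N^2)$ sets of commuting terms. We prove that $41N/8+O(\sqrt N)$ sets suffice when the sequence of rotations may depend on one round of mid-circuit measurement. The circuits have $O(N^2)$ gates and use neither ancillas nor post-selection. A randomized version has variance $O(N)\|H\|^2$ for every such Hamiltonian and every state, improving on the tight $O(N^2)\|H\|^2$ bound for fermionic shadows. For the Sachdev–Ye–Kitaev model, our shot count is optimal among all quantum measurements up to a constant. On that model, single-copy circuits of the same size without feed-forward need $\Omega(N/\log N)$ times more shots.

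## I. Introduction

The variational quantum eigensolver (VQE) [1] replaces long coherent evolutions by many repetitions of a short circuit. The number of repetitions is one of its main costs [2].

After removing a constant, a two-body Hamiltonian on $N$ spin orbitals can be written with Majorana operators $\gamma_1,\dots,\gamma_{2N}$, where $\{\gamma_i,\gamma_j\}=2\delta_{ij}$:

$$
H=H^{(2)}+H^{(4)}=\sum_{|S|=2}c_S\Gamma_S+\sum_{|S|=4}c_S\Gamma_S. \tag{1}
$$

The $c_S$ are real. With indices in increasing order, $\Gamma_{\{i,j\}}=-\mathrm i\gamma_i\gamma_j$ and $\Gamma_{\{i,j,k,l\}}=\gamma_i\gamma_j\gamma_k\gamma_l$. The Jordan–Wigner transformation makes each $\Gamma_S$ an $N$-qubit Pauli operator. We write $\|H\|$ for the operator norm and $\|c\|^2=\sum_Sc_S^2=2^{-N}\operatorname{tr}H^2$.

If one shot gives an unbiased energy estimate of variance $V$, a budget of $M$ shots gives a standard error of the mean of $\sqrt{V/M}$. Measurement reduction seeks to lower $V$ while keeping the circuits small.

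Unitary partitioning [3,4] collects anticommuting terms and rotates each collection into a single Pauli operator. Ralli, Love, Tranter and Coveney [5] compared two circuits for it, both with $O(N^2)$ gates. They found that a deterministic sequence of rotations outperforms a post-selected linear combination of unitaries (LCU). However, an anticommuting set has at most $2N+1$ members, so a general Hamiltonian needs $\Omega(N^3)$ sets [6].

Other methods reach quadratic scaling. With commuting terms, $\Theta(N^2)$ sets are necessary and sufficient [6]. Basis rotation grouping [7] uses $O(N^2)$ sets in general, and $O(N)$ when the two-electron tensor can be truncated to rank $O(N)$. For fermionic shadows [8,9], West *et al.* [10] recently proved $V\le\frac12(2N-1)(2N-3)\|H\|^2$ for quartic $H$, which is tight for that protocol up to a factor $3/2$.

Feed-forward was proposed for VQE measurement by Izmaylov, Yen and Ryabinkin [11]. The closest work to ours is that of Patel, Yen and Izmaylov [12] and Patel and Izmaylov [13]. They showed that a free-fermion Hamiltonian whose coefficients depend on commuting symmetries can be measured by reading the symmetries first. Our sets belong to their class, and the circuit of Section II A is an instance of theirs. Those works, like [14], find fragments by numerical search. To our knowledge, no improved scaling has been proved for them.

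In this work we give an explicit partition of every Hamiltonian (1) into $O(N)$ such sets. We then bound the variance and prove lower bounds for competing methods. All results are analytical and assume ideal gates.

## II. Conditional unitary partitioning

### A. Conditional sequence of rotations approach

A *pairing* $\mathcal P$ is a collection of $k$ disjoint pairs of Majorana indices. The other $m=2N-2k$ indices are *free*. We say that $\mathcal P$ *reaches* a four-element set $S$ if $S$ consists of one pair of $\mathcal P$ and two free indices.

For disjoint pairs $e$ and $f$ we have $\Gamma_{e\cup f}=\pm\Gamma_e\Gamma_f$. Any real combination of reached terms therefore has the form

$$
F=\sum_{e\in\mathcal P}\Gamma_eQ_e, \tag{2}
$$

where each $Q_e$ is quadratic in the free Majorana operators. The $\Gamma_e$ commute with one another and with all the $Q_{e'}$. The $Q_e$ need not commute among themselves.

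To measure $F$, first measure every $\Gamma_e$, with outcomes $z_e=\pm1$. On the resulting eigenspace, $F$ acts as the single quadratic operator

$$
Q(z)=\sum_{e\in\mathcal P}z_eQ_e. \tag{3}
$$

Its coefficient matrix is real and antisymmetric, so an element of $SO(m)$ brings it to $2\times2$ block form. That element is a product of plane rotations, each implemented by a unitary $\exp(\theta\gamma_i\gamma_j/2)$. Their product $R(z)$ satisfies

$$
R(z)\,Q(z)\,R(z)^\dagger=\sum_{q=1}^{m/2}\lambda_q(z)\,\Gamma_{f_q}, \tag{4}
$$

where the $f_q$ are fixed disjoint pairs of free indices. Apply $R(z)$, measure the $\Gamma_{f_q}$ with outcomes $y_q$, and report $\sum_q\lambda_q(z)y_q$.

The projectors associated with the outcomes $(z,y)$ are orthogonal and sum to the identity. On each of them, $F$ equals the reported value. Every shot is thus an exact projective measurement of $F$.

The anticommuting sets of [4,6] consist of terms sharing three indices. They are a special case of (2) with $k=1$. There the outcome only changes the overall sign of (3), and the fixed sequence of rotations studied in [5] suffices. When $k$ and $m$ are both proportional to $N$, one pairing reaches $k\binom m2=\Theta(N^3)$ terms.

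### B. Partitioning the Hamiltonian

We need a short list of pairings that together reach every four-element set. We combine a binary splitting of the indices, as used in [6], with an elementary superimposed code [15].

Split the $2N$ indices into two halves, and continue splitting each block as evenly as possible. Level $j$ has $2^j$ blocks, and each half of a level-$j$ block has at most $q_j=\lceil N/2^j\rceil$ elements. Beyond level $\lceil\log_2N\rceil$, no block contains two indices.

For each $j\ge2$ we choose $t_j$ *selections* of level-$j$ blocks with the following property:

> For any block $D$ and any blocks $D',D''\ne D$, some selection contains $D$ but neither $D'$ nor $D''$.

Selecting each block alone achieves this with $2^j$ selections. Alternatively, label the blocks by distinct points $(x,y)\in\mathbb Z_r^2$, where $r=\lceil2^{j/2}\rceil$. Take as selections the $3r$ lines on which $x$, $y$ or $x+y$ is constant. The three lines through $D$ meet only at $D$, so $D'$ and $D''$ spoil at most two of them. At level 1 we use one selection, consisting of the first block. Thus

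$$
t_1=1,\qquad t_j=\min\big(2^j,\;3\lceil2^{j/2}\rceil\big)\quad(j\ge2). \tag{5}
$$

Define one pairing for each level $j$, each selection and each shift $s\in\mathbb Z_{q_j}$. In every selected block, pair the $x$th element of the first half with the $y$th element of the second half whenever $y-x\equiv s\pmod{q_j}$. Leave all other indices free.

Now take any four-element set $S$. Let $j\ge1$ be the deepest level at which some block $D$ contains at least two elements of $S$. By maximality, each half of $D$ contains at most one. So $D$ contains exactly two, one in each half.

If $j\ge2$, choose a selection that contains $D$ and avoids the blocks of the other two elements. If $j=1$, both blocks contain exactly two elements, and we take $D$ to be the first. In both cases some shift pairs the two elements of $S\cap D$, while the other two remain free. Hence $S$ is reached.

Assign each quartic term to one pairing that reaches it. The operator $H^{(2)}$ forms one further set, measured as in (4).

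To count the sets, note that $t_j/2^j$ equals $1/2$, $1$ and $1$ for $j=1,2,3$. The even levels $j\ge4$ contribute at most $\sum3\cdot2^{-j/2}=3/2$. For odd $j\ge5$ we have $\lceil2^{j/2}\rceil\le\frac32\,2^{(j-1)/2}$, so these levels contribute at most $9/8$. Therefore $\sum_jt_j/2^j\le41/8$. Rounding up $N/2^j$ adds at most $\sum_jt_j=O(\sqrt N)$ sets. We have proved the following.

**Result 1.** *The terms of every Hamiltonian (1) can be partitioned, independently of their coefficients, so that $H=\sum_{l=1}^LH_l$ with*

$$
L\le1+\sum_{j=1}^{\lceil\log_2N\rceil}t_j\Big\lceil\frac N{2^j}\Big\rceil\le\frac{41}{8}N+O(\sqrt N). \tag{6}
$$

*Each $H_l$ is measured exactly in one shot by the procedure of Section II A.*

A pairing reaches at most $2k(N-k)^2\le(2N)^3/27$ terms. Any list reaching all $\binom{2N}4$ terms therefore has at least $(9/4-o(1))N$ members, so the linear order is optimal for sets of the form (2).

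## III. Variance study

Fewer sets need not mean fewer shots, because a larger set may fluctuate more. We therefore bound the variance directly.

### A. Method

We consider two unbiased single-shot estimators.

*Weighted sampling* uses the partition of Result 1. Let $w_l$ be the sum of $c_S^2$ over set $l$, and discard sets with $w_l=0$. Choose $l$ with probability $p_l=w_l/\|c\|^2$, measure $H_l$, and divide the outcome by $p_l$. Bounding the variance by the second moment gives

$$
V\le\|c\|^2\Big\langle\sum_l H_l^2/w_l\Big\rangle. \tag{7}
$$

Since $2^{-N}\operatorname{tr}H_l^2=w_l$, the average of $V$ over any orthonormal basis of states is at most $L\|c\|^2$. This holds for every $H$, and in particular for its eigenbasis.

*Random pairing* estimates $H^{(4)}$. Let $k$ be the integer nearest to $N/3$, and draw a uniformly random pairing with $k$ pairs. Each term is reached with probability

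$$
p=k\binom m2\Big/\binom{2N}4. \tag{8}
$$

Measure the sum $F$ of all reached terms $c_S\Gamma_S$, and divide the outcome by $p$. When $H^{(2)}$ is present, a shot is spent on it with probability $1/(1+\sqrt{3N})$, and on $H^{(4)}$ otherwise. The estimate is then also divided by the probability of that choice.

### B. Results

#### 1. Arbitrary Hamiltonians

**Result 2.** *Let $N\ge12$. In every state, random pairing satisfies*

$$
V\le3N\|H\|^2 \tag{9}
$$

*for every quartic $H$, and $V\le(1+\sqrt{3N})^2\|H\|^2$ for every Hamiltonian (1).*

*Proof.* First let $H$ be quartic. Define

$$
X_j=\sum_{|S\cap T|=j}c_Sc_T\Gamma_S\Gamma_T,
$$

where the sum is over ordered pairs. Terms with odd overlap anticommute, so $X_1=X_3=0$. Also $X_4=\|c\|^2$ and $H^2=X_4+X_2+X_0$.

By permutation symmetry, the probability that $T$ is reached, given that $S$ is reached, depends only on $|S\cap T|$. Call it $a$ for overlap two and $b$ for overlap zero. The second moment of the estimator is then

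$$
p^{-2}\,\mathbb E\langle F^2\rangle=p^{-1}\langle X_4+aX_2+bX_0\rangle. \tag{10}
$$

To find $a$ and $b$, fix a pairing and a reached $S$, and count the reached $T$. For overlap two, $T$ shares with $S$ either the pair or both free indices. For overlap zero, it has another pair and two other free indices. Hence

$$
a=\frac{\binom{m-2}2+k-1}{6\binom{2N-4}2},\qquad
b=\frac{(k-1)\binom{m-2}2}{\binom{2N-4}4}. \tag{11}
$$

The numerator of $a$ counts distinct pairs outside $S$, so $a\le1/6$. With $\nu=2N-4\ge20$, the numerator of $b$ is at most $\nu^3/27$. This gives $b\le8\nu^2/[9(\nu-1)(\nu-2)(\nu-3)]\le1/12$.

Writing $k=(N+\zeta)/3$ with $\zeta\in\{-1,0,1\}$, we also have

$$
\frac1p=\frac{9N}4\cdot\frac{(2N-1)(2N-2)(2N-3)}{(2N+2\zeta)(2N-\zeta)(2N-\zeta-\frac32)}\le\frac{9N}4. \tag{12}
$$

The inequality follows in each of the three cases by comparing the factors in order of size.

We bound the expectation in (10) by averaging $H^2$ over sign flips, a device used for shadows in [10]. For any signs $\sigma_i$, the substitution $\gamma_i\mapsto\sigma_i\gamma_i$ is a unitary conjugation. Take the signs independent with mean $u^{1/4}$, where $0\le u\le1$. Averaging multiplies $\Gamma_S\Gamma_T$ by $u^{|S\triangle T|/4}$. Therefore

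$$
g(u)=\langle X_4\rangle+u\langle X_2\rangle+u^2\langle X_0\rangle
\quad\text{satisfies}\quad 0\le g(u)\le\|H\|^2. \tag{13}
$$

Comparing coefficients shows that

$$
\langle X_4+aX_2+bX_0\rangle=(1-3a+2b)\,g(0)+4(a-b)\,g(\tfrac12)+(2b-a)\,g(1). \tag{14}
$$

The three weights sum to one, and the first is positive. At most one of the others is negative, with magnitude at most $\max(4b,a)\le1/3$. So (14) is at most $\frac43\|H\|^2$. Together with (10) and (12), this proves (9).

For a general Hamiltonian, reverse the order of all Majorana products. This linear anti-automorphism preserves spectra and sends $H$ to $H^{(4)}-H^{(2)}$. The triangle inequality then gives $\|H^{(2)}\|,\|H^{(4)}\|\le\|H\|$. With $\pi_2=1/(1+\sqrt{3N})$, the second moment is at most

$$
\Big(\frac1{\pi_2}+\frac{3N}{1-\pi_2}\Big)\|H\|^2=(1+\sqrt{3N})^2\|H\|^2.\qquad\blacksquare
$$

The argument extends to homogeneous observables of any fixed Majorana degree $2r\ge4$. Retain the terms consisting of $r-1$ pairs and two free indices. Their sum is again quadratic after the first readout, and now $p=\binom k{r-1}\binom m2/\binom{2N}{2r}=\Theta(N^{1-r})$.

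The second moment is $p^{-1}\sum_ja_j\langle X_{2j}\rangle$, where the $a_j\in[0,1]$ are conditional probabilities. As in (13), the $\langle X_{2j}\rangle$ are the coefficients of a degree-$r$ polynomial bounded by $\|H\|^2$ on $[0,1]$. Interpolation at $r+1$ fixed points bounds each by $O(\|H\|^2)$. Thus $V=O(N^{r-1})\|H\|^2$, compared with $O(N^r)\|H\|^2$ in [10].

#### 2. Hamiltonians with generic signs

The operator norm can be much larger than $\|c\|$. For almost every choice of signs, weighted sampling depends only on the smaller quantity.

**Result 3.** *Fix arbitrary magnitudes $|c_S|$, and choose their signs independently and uniformly. With probability at least $1-\delta$, weighted sampling satisfies*

$$
V\le\big[(4N+2L)\ln2+4\ln(1/\delta)\big]\,\|c\|^2 \tag{15}
$$

*in all states simultaneously. The bracket is at most $10N+O(\sqrt N)+4\ln(1/\delta)$.*

The bound therefore covers the ground state and every state visited by an optimizer, although these depend on the signs.

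*Proof.* Expand $\mathbb EH_l^{2r}$. Each product of the $\Gamma_S$ is unitary, and each product of coefficients has nonnegative expectation. Hence

$$
\|\mathbb EH_l^{2r}\|\le\mathbb E\Big(\sum_{S\in\text{set }l}c_S\Big)^{2r}\le(2r-1)!!\,w_l^r,
$$

where the last step bounds the moments of random signs by those of standard Gaussians. Putting $A_l=H_l^2/(4w_l)$, we obtain

$$
\|\mathbb Ee^{A_l}\|\le\sum_{r\ge0}\frac{(2r-1)!!}{4^r\,r!}=\sqrt2.
$$

The sets are disjoint, so the $A_l$ are independent. Following Ahlswede and Winter [16], apply the Golden–Thompson inequality $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ to remove one $A_l$ at a time:

$$
\mathbb E\operatorname{tr}e^{\sum_lA_l}\le2^N\prod_l\|\mathbb Ee^{A_l}\|\le2^{N+L/2}.
$$

By Markov's inequality, $\|\sum_lA_l\|\le(N+L/2)\ln2+\ln(1/\delta)$ with probability at least $1-\delta$. Substituting in (7) gives (15). $\blacksquare$

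### C. Discussion

For quartic $H$, random pairing can be compared with shadows state by state. Define

$$
Y=\tfrac12\sum_i\Big(\sum_{S\ni i}c_S\Gamma_S\Big)^2=X_2+2X_4\ge0.
$$

Equation (10) gives the exact variance

$$
V=\alpha\|c\|^2+\beta\langle Y\rangle+\eta\langle H^2\rangle-\langle H\rangle^2, \tag{16}
$$

with $\alpha=(1+b-2a)/p$, $\beta=(a-b)/p$ and $\eta=b/p$.

Fermionic shadows pair all $2N$ indices at random and retain the terms that are unions of two pairs [8–10]. The same counting yields (16) with

$$
p=\frac3{(2N-1)(2N-3)},\quad a=\frac1{3(2N-5)},\quad b=\frac3{(2N-5)(2N-7)}.
$$

| Method | $\alpha$ | $\beta$ | $\eta$ |
|---|---|---|---|
| Fermionic shadows | $\frac43N^2+O(N)$ | $\frac29N+O(1)$ | $1+4/N+O(N^{-2})$ |
| Random pairing | $\frac{23}{12}N+O(1)$ | $\frac16N+O(1)$ | $1+2/N+O(N^{-2})$ |

*Table I. Coefficients in equation (16).*

All three coefficients multiply nonnegative quantities. For large $N$, random pairing therefore has lower variance than shadows for every nonzero quartic Hamiltonian in every state.

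The table also shows that the shadow variance is at least $(\frac43-o(1))N^2\|c\|^2$ in every state. For generic signs, Result 3 improves on it by a factor of order $N$, including in the ground state.

## IV. Circuit analysis

### A. Conditional sequence of rotations

Under the Jordan–Wigner transformation, a rotation of two adjacent Majorana operators is either a single-qubit $Z$ rotation or an $XX$ rotation on neighbouring qubits. Givens elimination writes any element of $SO(2N)$ as at most $N(2N-1)$ such rotations, in depth $O(N)$.

The measurement of (2) has four steps.

1. Apply a signed permutation in $SO(2N)$ that moves the pairs to the first $k$ qubits. The sign of one free operator can be chosen to fix the determinant.
2. Measure those $k$ qubits.
3. Classically form (3), block-diagonalize it and find the rotation angles. This takes $O(N^3)$ arithmetic operations at fixed precision.
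4. Apply $R(z)$ to the remaining qubits and measure them.

The circuit has fewer than $4N^2$ rotations, each requiring at most two CNOT gates. It has depth $O(N)$ on a line, uses no ancillas and never fails. A Bravyi–Kitaev encoded state can first be converted with $O(N^2)$ CNOT gates. The gate count has the same order as that found in [5] for an anticommuting set of size $\Theta(N)$.

### B. Lower bounds for other circuits

Call a measurement circuit *static* if it takes one copy of the state, appends ancillas in $|0\rangle$, applies arbitrary one- and two-qubit gates with any connectivity, and measures all qubits. A *static protocol* may choose each circuit using $H$ and all earlier shots, and may process the data in any way.

Both constructions of [5], including post-selection, are static protocols with $O(N^2)$ gates. So are all single-copy methods that apply a Clifford circuit or an orbital rotation to the system qubits before readout.

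We say that a protocol has *accuracy* $\epsilon$ if, for every state, its error is at most $\epsilon$ with probability at least $3/4$. As a test case we take the Sachdev–Ye–Kitaev (SYK) model: $H$ is quartic, and its coefficients are independent standard Gaussians.

**Result 4.** *With probability $1-o(1)$ over the SYK coefficients, the following hold for all $0<\epsilon\le\|c\|/(3N)$.*

*(a) Weighted sampling has accuracy $\epsilon$ with $M=O(N)\,\|c\|^2/\epsilon^2$ shots.*

*(b) Any measurement with accuracy $\epsilon$, even one acting jointly on all copies, needs $M=\Omega(N)\,\|c\|^2/\epsilon^2$ copies.*

*(c) For every $G\ge N^2$, a static protocol with accuracy $\epsilon$ and at most $G$ gates per shot needs*

$$
M=\Omega\Big(\frac{N^4}{G\log G}\Big)\frac{\|c\|^2}{\epsilon^2}. \tag{17}
$$

We use two theorems of Hastings and O'Donnell [17], both for large $N$:

* **(HO1)** Every quartic Hamiltonian satisfies $\|H\|^2\le\binom N2\|c\|^2$.
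* **(HO2)** With probability $1-o(1)$, the largest eigenvalue of the SYK Hamiltonian is $\Omega(\sqrt N)\|c\|$.

By the law of large numbers, we may also assume $\frac12\binom{2N}4\le\|c\|^2\le2\binom{2N}4$.

*Proof.* (a) Given their magnitudes, Gaussian coefficients have independent uniform signs. Apply Result 3 with $\delta=2^{-N}$, followed by Chebyshev's inequality.

For (b) and (c), consider two states whose energies differ by $3\epsilon$. Under a protocol of accuracy $\epsilon$, their data distributions have total variation distance at least $1/2$. By Pinsker's inequality, their relative entropy is at least $1/2$. We bound relative entropy above by the $\chi^2$ divergence.

(b) Let $\Delta$ be the difference between the extreme eigenvalues of $H$. Since $H$ is traceless, (HO2) gives $\Delta=\Omega(\sqrt N)\|c\|$. Mix the two extreme eigenstates, once with equal weights and once with weights $\frac12\pm3\epsilon/\Delta$. The two energies differ by $3\epsilon$.

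The states commute, so any measurement on $M$ copies is a classical processing of $M$ coin tosses. Each toss has $\chi^2$ divergence $36\epsilon^2/\Delta^2$. Hence $M\ge\Delta^2/(72\epsilon^2)$.

(c) Put $d=2^N$ and take

$$
\rho_0=\frac{\mathbb 1}d,\qquad\rho_1=\frac1d\Big(\mathbb 1+\frac{3\epsilon H}{\|c\|^2}\Big).
$$

By (HO1) and the bound on $\epsilon$, $\rho_1$ is a state. The two energies are $0$ and $3\epsilon$.

A static circuit $U$ has measurement operators $|v_x\rangle\langle v_x|$, where $|v_x\rangle=\langle0|_{\rm anc}U^\dagger|x\rangle$. Omitting zero vectors, define

$$
q_x=\frac{\|v_x\|^2}d,\qquad h_x=\frac{\langle v_x|H|v_x\rangle}{\|v_x\|^2},\qquad I(U)=\sum_xq_xh_x^2. \tag{18}
$$

Outcome $x$ has probability $q_x$ in $\rho_0$ and $q_x(1+3\epsilon h_x/\|c\|^2)$ in $\rho_1$. The $\chi^2$ divergence of one shot is therefore $9\epsilon^2I(U)/\|c\|^4$.

Appendix A shows that, with probability $1-o(1)$, every circuit with at most $G$ gates has $I(U)=O(G\log G)$, for all $G\ge N^2$. The chain rule for relative entropy allows each circuit to depend on earlier shots, and gives

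$$
\frac12\le M\,\frac{9\epsilon^2}{\|c\|^4}\,O(G\log G).
$$

Since $\|c\|^2=\Theta(N^4)$, this proves (17). $\blacksquare$

### C. Discussion

Ordinary unitary partitioning obeys a stronger bound than (17). In the maximally mixed state, its variance under optimal shot allocation is $(\sum_l\sqrt{w_l})^2$. Its sets have at most $2N+1$ terms, so by Cauchy–Schwarz this is at least $(\sum_S|c_S|)^2/(2N+1)$. For the SYK model, that is $\Omega(N^3)\|c\|^2$ with high probability.

| Method | Sets for a general $H$ | Gates per shot | SYK shots, in units of $\lVert c\rVert^2/\epsilon^2$ |
|---|---|---|---|
| Unitary partitioning [3–5] | $\Theta(N^3)$ | $O(N^2)$; $O(N)$ in [6] | $\Omega(N^3)$ |
| Commuting sets [6] | $\Theta(N^2)$ | $O(N^2)$ | $\Omega(N^2/\log N)$ |
| Basis rotation grouping [7] | $O(N^2)$ | $O(N^2)$ | $\Omega(N^2/\log N)$ |
| Fermionic shadows [8–10] | randomized | $O(N^2)$ | $\Omega(N^2)$ |
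| This work | $\le\frac{41}8N+O(\sqrt N)$ | $O(N^2)$ | $\Theta(N)$ |

*Table II. Resources for measuring a two-body Hamiltonian. Shot counts are for standard error $\epsilon$ in the worst-case state.*

At a fixed budget $M$, the worst-case standard error for the SYK model is thus smaller than that of [5] by a factor $\Omega(N)$. By (17), a static protocol would need $\Omega(N^3/\log N)$ gates per shot to match it.

There is no conflict with the $\Omega(N^2)$ lower bound for learning every entry of the two-body reduced density matrix [6,18]. The rotation $R(z)$ depends on $H$, so our data estimate one chosen observable.

The method has three main limitations.

* **Latency and noise.** The unmeasured qubits must remain coherent during an $O(N^3)$ classical calculation. We have not analysed noise, and we report no simulation or experiment.
* **Molecular structure.** Results 1 and 2 apply to every molecule, but molecular integrals do not have independent signs. We claim no advantage over methods that exploit low rank [7], sparsity or a small electron number [18]. For example, (6) gives at most 47 sets for any Hamiltonian on 12 spin orbitals. This is fewer than the 102 used for LiH in [5], but more than the 31 found by a search tailored to that molecule [12].
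* **Scope of the lower bounds.** Result 4 concerns protocols that receive copies of the state and must work for all states. It does not cover promises about the state, or coherent access to its preparation circuit.

## V. Conclusion

Conditioning the sequence of rotations on one mid-circuit readout reduces the number of separately measured sets to $O(N)$ for every two-body fermionic Hamiltonian. The measurement remains deterministic and keeps the $O(N^2)$ gate count of [5].

The saving carries over to shots. The general variance guarantee improves on that of fermionic shadows by a factor of order $N$. For the SYK model, the shot count is optimal up to a constant, and no static circuit of comparable size can attain it.

The best constant in the number of sets lies between $9/4$ and $41/8$ and remains open. It would also be useful to combine these pairings with optimized orbitals, and to determine when the saving outweighs the feed-forward delay on hardware.

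## Appendix A: Information obtained by a static circuit

We bound $I(U)$ for a fixed circuit and then take a union bound over a net of circuits. Anschuetz *et al.* [19] used a similar strategy for the complexity of preparing low-energy SYK states.

**A fixed circuit.** Let $\mu_x$ be the vector of expectation values of the quartic $\Gamma_S$ in the normalized state $v_x/\|v_x\|$. Then

$$
I(U)=c^{\mathsf T}Kc,\qquad K=\sum_xq_x\mu_x\mu_x^{\mathsf T}.
$$

For every coefficient vector $c$, Cauchy–Schwarz gives

$$
c^{\mathsf T}Kc\le d^{-1}\sum_x\langle v_x|H^2|v_x\rangle=\|c\|^2.
$$

The eigenvalues $\kappa_i$ of $K$ therefore lie in $[0,1]$.

The Hamiltonian with coefficient vector $\mu_x$ has expectation $\|\mu_x\|^2$ in the state $v_x/\|v_x\|$. By (HO1), $\|\mu_x\|^2\le\binom N2$. Hence $\operatorname{tr}K\le N^2/2$.

For Gaussian $c$, the inequality $(1-\kappa/2)^{-1}\le e^\kappa$ on $[0,1]$ gives

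$$
\mathbb Ee^{I(U)/4}=\prod_i(1-\kappa_i/2)^{-1/2}\le e^{N^2/4}.
$$

By Markov's inequality,

$$
\Pr\big[I(U)\ge N^2+4t\big]\le e^{-t}. \tag{A1}
$$

**Continuity.** Let $\varphi(v)=\langle v|H|v\rangle/\|v\|$, with $\varphi(0)=0$. This function is continuous, and its gradient has norm at most $3\|H\|$ away from zero. It is therefore Lipschitz with that constant.

We have $I(U)=d^{-1}\sum_x\varphi(v_x)^2$. For two circuits on the same qubits, $\sum_x\|v_x-v'_x\|^2\le d\,\|U-U'\|^2$. The triangle inequality now gives

$$
\big|\sqrt{I(U)}-\sqrt{I(U')}\big|\le3\|H\|\,\|U-U'\|\le6N^3\|U-U'\|. \tag{A2}
$$

The last step uses (HO1) and $\|c\|^2\le2\binom{2N}4$.

**All circuits.** Idle ancillas do not affect $I(U)$. We may therefore take every circuit to consist of exactly $G$ two-qubit gates on $N+2G\le3G$ qubits.

The group $U(4)$ lies in the operator-norm unit ball of a real 32-dimensional space. By the volume bound, it has a $\xi$-net of at most $(3/\xi)^{32}$ unitaries. Choose $\xi=1/(GN^3)$. Every circuit is then within $N^{-3}$ of one of at most

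$$
\mathcal N_G=\big[9G^2(3GN^3)^{32}\big]^G
$$

fixed circuits, and $\ln\mathcal N_G=O(G\log G)$ for $G\ge N^2$.

Apply (A1) to each of these circuits with $t=\ln\mathcal N_G+G$. The total failure probability over all $G\ge N^2$ is at most $\sum_{G\ge N^2}e^{-G}=o(1)$. Outside this event, (A2) shows that every circuit with at most $G$ gates satisfies

$$
\sqrt{I(U)}\le\sqrt{N^2+4\ln\mathcal N_G+4G}+6.
$$

Thus $I(U)=O(G\log G)$, as required. $\blacksquare$
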